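\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\br}{\mathrm{Br}\,}
\newcommand{\brnr}{\mathrm{Br}_{\mathrm{nr}}\,}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\sln}{\mathrm{SL}_n}
\newcommand{\ob}{\mathrm{ob}}

\title{Homogeneous spaces with profinite stabilizer:\\ the Brauer-Manin obstruction in finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An embedding problem with profinite kernel over a number field is a tower of homogeneous spaces with finite stabilizers. We construct such a problem over $\q$, with kernel of exponent $4$, which has no solution although all its finite quotients have one. We then prove that, for countably based kernels of finite exponent, the adelic Brauer-Manin obstruction is the only obstruction to the existence of a surjective solution with finitely many prescribed localizations. The result is unconditional for prosolvable kernels. For the others, we reduce it to Colliot-Th\'el\`ene's conjecture for finite stabilizers.\\

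{\bf MSC classes (2020):} 14M17, 14G12, 12F12, 11R34.
\end{abstract}

\section{Introduction}
Let $k$ be a number field with absolute Galois group $\Gamma_k$. A conjecture of Colliot-Th\'el\`ene predicts that the rational points of a smooth rationally connected $k$-variety are dense among the families of local points orthogonal to its unramified Brauer group. For homogeneous spaces of connected linear groups with connected stabilizers, this is a theorem of Borovoi \cite{Bor}. Lucchini Arteche \cite{LA15}, for weak approximation, and Demarche and Lucchini Arteche \cite{DLA}, for the Hasse principle, reduced the case of arbitrary stabilizers to that of homogeneous spaces of $\sln$ with finite stabilizers. This last case was settled for supersolvable stabilizers by Harpaz and Wittenberg \cite{HW} and for solvable ones in a recent preprint of Demeio \cite{Dem}.\\

Much of the interest of finite stabilizers comes from Galois theory. Given a surjection $\varphi:\Gamma_k\to\Delta$ onto a finite group and an exact sequence
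\[1\to N\to E\to\Delta\to 1,\]
the \emph{embedding problem} asks for a lift $\Gamma_k\to E$ of $\varphi$. When $N$ is finite, the lifts correspond to the orbits of rational points on a homogeneous space with geometric stabilizer $N$. When $N$ is profinite, one gets a tower of such spaces and one is looking for a compatible system of rational points.

The classical theorem on the subject, due to Neukirch \cite{Neu}, covers infinite kernels. It gives a local-global principle, with prescribed localizations, when $N$ is countably based, prosolvable, and of finite exponent prime to the number of roots of unity in the field cut out by $\varphi$. Without this coprimality there are Brauer-Manin obstructions, and the theorems of \cite{HW} and \cite{Dem}, which take them into account, concern finite kernels only. Passing to the limit is not formal, since the sets of solutions at finite levels are usually infinite. In fact it can fail: we give in Theorem \ref{example} a problem over $\q$, with nilpotent kernel of exponent $4$, which is solvable at every finite level and has no solution. The purpose of this article is to determine exactly when a solution exists.

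\begin{Mthm}[Consequence of Theorem \ref{main}]
Consider an embedding problem over $k$ whose kernel $N$ is countably based and of finite exponent. Assume either that $N$ is prosolvable, or that Colliot-Th\'el\`ene's conjecture holds for homogeneous spaces of $\sln$ over $k$ with finite stabilizers. Then the following are equivalent:
\begin{itemize}
\item[(a)] the problem has a solution;
\item[(b)] it has a surjective solution;
\item[(c)] it has an adelic solution orthogonal to its Brauer group;
\item[(d)] its finite quotients have solutions for which the number of places ramified at any fixed level stays bounded.
\end{itemize}
The same holds with prescribed localizations at any finite set of places.
\end{Mthm}

Wild and real places are allowed in the last assertion. Note that (d) bounds only the \emph{number} of ramified places. The places themselves may go to infinity, so the implication from (d) to (a) is not a consequence of the Hermite-Minkowski theorem. We do not prove the conjecture for non-solvable finite stabilizers, which contains the inverse Galois problem: for non-prosolvable kernels, the theorem is a reduction to that case.\\

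Limits of Galois representations with growing ramification have been built before, notably by Ramakrishna \cite{Ram} and by Khare, Larsen and Ramakrishna \cite{KLR}. As in Neukirch's work, the auxiliary places are chosen there by Chebotarev's theorem. Here they are supplied by a theorem on rational points, which says nothing about them. The main idea is to gain control of them by passing to a central extension on which finitely many Brauer classes die. This is a variant of the usual descent along Severi-Brauer schemes (cf.\ \cite[\S5.3]{Sko}).

Section \ref{prelim} fixes notations and recalls the link between embedding problems and homogeneous spaces. In section \ref{allplaces} we isolate the Brauer classes that matter and we show that their values can be prescribed at all places at once. Section \ref{proof} contains the proof of the Main Theorem. Section \ref{uncond} gathers the unconditional results, including the counterexample.

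\section{Notations and preliminaries}\label{prelim}
We denote by $\chi:\Gamma_k\to\hat\z^*$ the cyclotomic character and by $\mu_\infty\subset\bar k^*$ the group of roots of unity. For a place $v$, we denote by $\Gamma_v\subset\Gamma_k$ a decomposition group and we view $\br k_v$ inside $\q/\z$. If $v$ is finite, with residue field of order $q_v$, the tame quotient of $\Gamma_v$ is the profinite group generated by a Frobenius element $\sigma_v$ and an inertia generator $\tau_v$ subject to $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{q_v}$. Homomorphisms and cochains are continuous, and cochains are normalized.

\subsection{The Brauer-Manin obstruction}
Consider an embedding problem $(\varphi,E\to\Delta)$ as in the Introduction, with $\Delta$ finite and $N$ profinite. We write $L$ for the fixed field of $\ker\varphi$ and we put
\[\Pi=E\times_\Delta\Gamma_k,\qquad \br\Pi=H^2(\Pi,\mu_\infty)=H^2(\Pi,\bar k^*).\]
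Thus $\Pi$ is an extension of $\Gamma_k$ by $N$. Every extension of $\Gamma_k$ by a finite group arises in this way.

A \emph{solution} is a lift $\psi:\Gamma_k\to E$ of $\varphi$, or equivalently a section of $\Pi\to\Gamma_k$. A \emph{local solution} at $v$ is a lift $\psi_v:\Gamma_v\to E$ of $\varphi|_{\Gamma_v}$. We say that $\psi$ \emph{induces} $\psi_v$ if $\psi|_{\Gamma_v}$ is conjugate to $\psi_v$ under $N$. A class $\alpha\in\br\Pi$ pulls back to an element $\alpha(\psi_v)\in\br k_v$. This element does not change when the section is conjugated by $\Pi$, so the choice of $\Gamma_v$ is irrelevant.

\begin{defi}
An \emph{adelic solution} is a family $(\psi_v)$ of local solutions, one at each place, whose image in every finite quotient of $E$ is unramified for almost all $v$. It is \emph{orthogonal} to $\alpha\in\br\Pi$ if $\sum_v\alpha(\psi_v)=0$.
\end{defi}

The sum is finite, because $\alpha$ comes from a finite quotient of $\Pi$ and $\hat\z$ has cohomological dimension $1$. By the reciprocity law, the localizations of a solution are orthogonal to $\br\Pi$.

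\subsection{Homogeneous spaces}\label{HS}
Suppose in this subsection that $E$ is finite and embed it into $\sln(k)$. The quotient $V=(\sln\times\mathrm{Spec}\,L)/E$ is a homogeneous space of $\sln$ with geometric stabilizer $N$ and fundamental group $\Pi$. The $\sln(k)$-orbits in $V(k)$ are the $N$-conjugacy classes of solutions. The same holds over $k_v$, where the orbits are open. Finally $\br V=\br\Pi$, compatibly with evaluation. We refer to \cite[\S9]{PS} and \cite{DLA} for this dictionary.

\begin{defi}
A finite group $F$ \emph{satisfies BM} if, for every homogeneous space $V$ of some $\sln$ over $k$ with geometric stabilizer $F$, the set $V(k)$ is dense in the subset of $\prod_vV(k_v)$ orthogonal to the unramified Brauer group $\brnr V$.
\end{defi}

\begin{thm}[Demeio, {\cite[Thm.\ 1.1]{Dem}}]\label{demeio}
Finite solvable groups satisfy BM.
\end{thm}

We will also need the following property of unramified classes, which is essentially the easy half of their description in \cite{LA19}.

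\begin{lem}\label{unram}
Let $\alpha\in\brnr V$ be represented by an extension $\tilde\Pi$ of $\Pi$ by $\mu_a$. Let $\sigma\in\Pi$ and $\tau\in N$ satisfy $\sigma\tau\sigma^{-1}=\tau^{\chi(\sigma)}$. Then any lifts $\tilde\sigma,\tilde\tau\in\tilde\Pi$ satisfy the same relation.
\end{lem}

\begin{proof}
The element $\tilde\sigma\tilde\tau\tilde\sigma^{-1}\tilde\tau^{-\chi(\sigma)}$ of $\mu_a$ does not depend on the lifts. After enlarging $L$, we may assume that $L$ contains the roots of unity of order $a|N|$ and that $\tilde\Pi$ comes from an extension $\tilde E$ of $E$ by $\mu_a$. Since $\alpha$ is unramified, it vanishes on $V(k_v)$ for almost all $v$. By Chebotarev's theorem there is such a place $v$, unramified in $L$ and prime to $a|N|$, for which $\sigma_v$ and $\sigma$ have the same image in $\Delta$. Sending $\sigma_v,\tau_v$ to the images of $\sigma,\tau$ in $E$ defines a local solution. As $H^2(k_v,\mu_a)$ injects into $\br k_v$, this solution lifts to $\tilde E$. The lift is tamely ramified, which gives the relation.
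\end{proof}

\section{Prescribing Brauer classes at all places}\label{allplaces}
Throughout this section we consider an embedding problem having local solutions at all places, and an integer $e\geq1$ killing $N$. If $e$ is even, we assume that $\sqrt{-1}\in L$. Let $\mu$ be the group of roots of unity of $L$ whose order divides a power of $e$. We write it additively and denote its order by $w$.

Let $R$ be the group of $2$-cochains $\gamma:E\times E\to\mu$ such that $d\gamma$ factors through $\Delta^3$. For $\gamma\in R$, the cocycle $\varphi^*d\gamma$ is locally a coboundary. Since $H^3(k,\mu)$ injects into the product of the $H^3(k_v,\mu)$ over the real places, there is a cochain $\eta_\gamma:\Gamma_k\times\Gamma_k\to\mu$ with $d\eta_\gamma=\varphi^*d\gamma$. Then $\gamma-\eta_\gamma$ is a cocycle on $\Pi$. Its class
\[\alpha_\gamma\in\br\Pi\]
is well defined up to $H^2(k,\mu)=(\br k)[w]$, so that orthogonality to $\alpha_\gamma$ depends only on $\gamma$. The group $R$ plays for us the role of the horizontal Brauer group of \cite{Dem}: it does not depend on $\varphi$, and so it is available before $\varphi$ has been constructed.

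\begin{lem}\label{compare}
Assume that $E$ is finite. Let $p$ be a prime and view $J=\gal(\bar k/L(\mu_{p^\infty}))$ as the subgroup $1\times J$ of $\Pi$. Let $\alpha\in\br\Pi$ be represented by an extension $\tilde\Pi$ of $\Pi$ by $\mu_a$, with $a$ a power of $p$. If the preimages $\tilde N$ and $\tilde J$ of $N$ and $J$ commute, then $\alpha\in\alpha_\gamma+\br k$ for some $\gamma\in R$.
\end{lem}

\begin{proof}
If $p\nmid e$, then $N$ has order prime to $p$ and $\alpha$ comes from $\br k$. Assume that $p\mid e$ and put $Q=\Gamma_k/J=\Pi/NJ$. Choose continuous set-theoretic sections $s:Q\to\tilde\Pi$, $\nu\mapsto\tilde\nu$ and $j\mapsto\tilde\jmath$ of $\tilde\Pi\to Q$, $\tilde N\to N$ and $\tilde J\to J$, sending $1$ to $1$. Every $x\in\Pi$ has a unique lift of the form $\tilde x=\tilde\nu\,\tilde\jmath\,s(g)$. Here $(\nu,g)$ depends only on $x$ modulo $J$, and $(j,g)$ only on $x$ modulo $N$. Write $s(g)s(g')=b\,c\,s(gg')$, with $b\in\tilde N$ and with $c\in\tilde J$ in the image of the chosen section. Since $\tilde N$ and $\tilde J$ commute,
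\[\tilde x\tilde x'=\bigl(\tilde\nu\cdot{}^{s(g)}\tilde\nu'\cdot b\bigr)\bigl(\tilde\jmath\cdot{}^{s(g)}\tilde\jmath\,'\cdot c\bigr)s(gg').\]
Comparing each bracket with the chosen lift of its image, we find that the cocycle of $\tilde\Pi$ is a sum $\gamma'+\eta'$, where $\gamma'$ is a cochain on $\Pi/J$ and $\eta'$ is a cochain on $\Pi/N=\Gamma_k$. Then $d\gamma'=-d\eta'$ factors through $Q^3$. In other words, $\gamma'$ is a cocycle of the quotient complex $C^*(\Pi/J,\mu_{p^\infty})/C^*(Q,\mu_{p^\infty})$.

The group $W=\gal(L(\mu_{p^\infty})/L)$ is the kernel of both $\Pi/J\to E$ and $Q\to\Delta$. Its invariants in $\mu_{p^\infty}$ form the $p$-part $\mu'$ of $\mu$. It is an open subgroup of $\z_p^*$, contained in $1+4\z_2$ if $p=2$, hence $H^i(W,\mu_{p^\infty})=0$ for $i>0$. By the Hochschild-Serre spectral sequence and the five lemma, the inflation map
\[C^*(E,\mu')/C^*(\Delta,\mu')\to C^*(\Pi/J,\mu_{p^\infty})/C^*(Q,\mu_{p^\infty})\]
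is a quasi-isomorphism. Thus $\gamma'$ is the sum of some $\gamma\in R$, a coboundary and a cochain on $Q$. It follows that $\alpha-\alpha_\gamma$ is represented by a cocycle on $\Gamma_k$.
\end{proof}

We can now upgrade approximation at finitely many places to a statement involving all of them.

\begin{pro}\label{key}
Assume that $E$ is finite and that every finite central extension of $N$ satisfies BM. Let $(\psi_v)$ be an adelic solution orthogonal to $\alpha_\gamma$ for all $\gamma\in R$, and let $S$ be a finite set of places. Then there is a solution $\psi$ which induces $\psi_v$ for $v\in S$ and satisfies
\[\alpha_\gamma(\psi|_{\Gamma_v})=\alpha_\gamma(\psi_v)\qquad\text{for all }\gamma\in R\text{ and \emph{all} places }v.\]
\end{pro}

\begin{proof}
For $\gamma\in R$, the $\alpha_\gamma(\psi_v)$ are killed by $w$ and have sum zero, so they are the local invariants of a class in $H^2(k,\mu)$. Changing $\eta_\gamma$, we may assume that they all vanish. The group $R$ is finite, and the cocycles $\gamma-\eta_\gamma$ together define an extension
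\[1\to Z\to\Pi'\to\Pi\to1,\qquad Z=\mu^R.\]
The kernel of $\Pi'\to\Gamma_k$ is a finite central extension of $N$. Let $V'$ be a corresponding homogeneous space. Every $\psi_v$ lifts to $\Pi'$, and every $\alpha_\gamma$ vanishes on $\Pi'$. It is therefore enough to prove that $\brnr V'$ consists of constant classes. Indeed, the BM property then provides a section of $\Pi'$ inducing chosen lifts of the $\psi_v$ for $v\in S$, and its image in $\Pi$ is the required solution.

Let $\alpha'\in\brnr V'$. We may assume that it is represented by an extension $\tilde\Pi'$ of $\Pi'$ by $\mu_a$, with $a$ a power of a prime $p$. The group $\Pi'$ acts on $Z$ through $\chi$. By Lemma \ref{unram}, the group $\tilde\Pi'$ acts through $\chi$ on the preimage $\tilde Z$ of $Z$. In particular $\tilde Z$ is abelian and all its subgroups are normal in $\tilde\Pi'$. After enlarging $a$, the subgroup $\mu_a$ has a complement in $\tilde Z$. Dividing by it, we get an extension $\tilde\Pi$ of $\Pi$ by $\mu_a$ whose class $\alpha$ pulls back to $\alpha'$.

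We check that $\alpha$ satisfies the hypothesis of Lemma \ref{compare}. Commutators in $\tilde\Pi$ define a bimultiplicative pairing $J\times N\to\mu_a$, so it suffices to consider $j\in J$ and $\tau\in N$ of $p$-power order. The cocycles $\gamma-\eta_\gamma$ vanish at $(j,\tau)$ and at $(\tau,j)$, and both $j$ and $\tau$ act trivially on $Z$. Hence any lifts $j',\tau'\in\Pi'$ commute. We choose $\tau'$ of $p$-power order. Since $\chi(j)$ is trivial in $\z_p^*$, Lemma \ref{unram} applies to $(j',\tau')$ and shows that their lifts to $\tilde\Pi'$ commute. So do their images in $\tilde\Pi$. Thus $\alpha\in\alpha_\gamma+\br k$ for some $\gamma$, and $\alpha'$ is constant.
\end{proof}

We return to a general $E$ and describe the values of $\alpha_\gamma$ at tame places. Call a place \emph{good} if it is finite, prime to $e$ and unramified in $L$, and \emph{bad} otherwise. Put $K=L(\mu_{ew})$ and view $\gal(K/k)$ inside $\Delta\times(\z/ew)^*$.

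\begin{defi}
A \emph{type} is a triple $t=(\sigma,\tau,q)\in E\times N\times(\z/ew)^*$ such that $\sigma\tau\sigma^{-1}=\tau^q$ and $(\sigma\bmod N,q)\in\gal(K/k)$. We call $\tau$ its \emph{inertia}. Representing $q$ by a positive integer, we define the \emph{residue} of $\gamma\in R$ at $t$ by
\begin{equation}\label{residue}
\partial_t\gamma=\gamma(\sigma,\tau)-\gamma(\tau^q,\sigma)-\sum_{i=0}^{q-1}\gamma(\tau^i,\tau)\ \in\mu.
\end{equation}
\end{defi}

The residue does not depend on the representative of $q$. If $\gamma$ factors through a quotient of $E$, then $\partial_t\gamma$ depends only on the image of $t$ in this quotient, and it vanishes when the image of $\tau$ is trivial.

A local solution $\psi_v$ at a good place is tamely ramified and has a type, namely $(\psi_v(\sigma_v),\psi_v(\tau_v),q_v)$. By Chebotarev's theorem, every type occurs in this way at infinitely many places. We fix an isomorphism of groups $\mu\cong\frac1w\z/\z$.

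\begin{lem}\label{local}
Let $v$ be a good place. For a suitable choice of the generator $\tau_v$, independent of the embedding problem, we have
\[\alpha_\gamma(\psi_v)-\alpha_\gamma(\psi_v^0)=\partial_t\gamma\]
whenever $\gamma\in R$, $\psi_v$ has type $t$ and $\psi_v^0$ is an unramified local solution.
\end{lem}

\begin{proof}
Consider an extension of the tame quotient of $\Gamma_v$ by $\mu$, given by a cocycle $c$. The element $\tilde\sigma_v\tilde\tau_v\tilde\sigma_v^{-1}\tilde\tau_v^{-q_v}\in\mu$ is given by formula \eqref{residue}, applied to $c$ and $(\sigma_v,\tau_v,q_v)$. It vanishes exactly when the extension splits. This defines an injection $H^2(k_v,\mu)\to\mu$, which is bijective since $H^2(k_v,\mu)=\frac1w\z/\z$. Replacing $\tau_v$ by $\tau_v^u$, with $u\in\hat\z^*$, multiplies this map by $u$, so we can make it equal to the fixed isomorphism. It remains to take $c=\psi_v^*\gamma-(\psi_v^0)^*\gamma$.
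\end{proof}

We use these generators from now on. Let $S$ be a finite set of places containing the bad ones and let $\psi_v$ be a local solution for each $v\in S$. Choose unramified local solutions $\psi_v^0$ for $v\notin S$ and define a homomorphism $\ob_S:R\to\q/\z$ by
\[\ob_S(\gamma)=\sum_{v\in S}\alpha_\gamma(\psi_v)+\sum_{v\notin S}\alpha_\gamma(\psi_v^0).\]
By Lemma \ref{local}, it does not depend on the $\psi^0_v$. Adding to $S$ a place with a local solution of type $t$ adds $\partial_t$ to $\ob_S$.

\begin{defi}
A homomorphism $R\to\q/\z$ is \emph{tame} if it is of the form $\sum_{j\geq1}\partial_{t_j}$, where $(t_j)$ is a sequence of types whose inertia tends to $1$.
\end{defi}

Such a sum is finite on each $\gamma$. The tame homomorphisms form a group, since they are stable under addition and killed by $w$.

\section{Proof of the Main Theorem}\label{proof}
Here is the precise form of the Main Theorem. Consider an embedding problem whose kernel $N$ is countably based and killed by $e$. Choose open normal subgroups $N=N_0\supset N_1\supset\cdots$ of $E$ with trivial intersection, and put $E_n=E/N_n$.

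\begin{thm}\label{main}
Assume that every finite central extension of every $N_n/N_m$, for $m\geq n$, satisfies BM. Let $\Sigma$ be a finite set of places and let $\psi_v$ be a local solution for each $v\in\Sigma$. Then the following are equivalent:
\begin{itemize}
\item[(a)] there is a solution inducing the $\psi_v$;
\item[(b)] there is a surjective solution inducing the $\psi_v$;
\item[(c)] the $\psi_v$ are part of an adelic solution orthogonal to $\br\Pi$;
\item[(d)] there are integers $b_0,b_1,\dots$ and, for each $M$, a solution $\psi^{M}:\Gamma_k\to E_M$ inducing the $\psi_v$ modulo $N_M$, such that $\psi^M\bmod N_n$ is ramified at no more than $b_n$ places for all $n\leq M$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (b) implies (a), and (a) implies both (c) and (d). We show first that each of (c) and (d) implies a condition $(*)$ on residues (step 1). We then prove that $(*)$ can be carried from one level to the next (steps 2 and 3), and we obtain (b) in the limit (step 4).

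\paragraph*{Step 0: We may assume that $\sqrt{-1}\in L$ if $e$ is even.} Replace $\Delta$ by $\gal(L(\sqrt{-1})/k)$ and $E$ by its pullback. This does not change $\Pi$, and it changes the numbers in (d) by a bounded amount. We now fix $\mu$, $w$, $K$ and $R$ as in section \ref{allplaces}.

\paragraph*{Step 1: Each of (c) and (d) implies the following condition.}
\begin{itemize}
\item[$(*)$] \emph{The $\psi_v$ extend to a family indexed by a finite set $S\supset\Sigma$, containing the bad places, for which $\ob_S$ is tame.}
\end{itemize}
Let $S$ be the union of $\Sigma$ and the bad places. Assume (c) and let $t_v$ be the type of $\psi_v$ for $v\notin S$. The inertia of $t_v$ tends to $1$, because the family is adelic. By Lemma \ref{local}, orthogonality gives $\ob_S+\sum_{v\notin S}\partial_{t_v}=0$, whence $(*)$.

Assume (d). List the types of $\psi^M$ at its ramified places outside $S$, beginning with those ramified modulo $N_1$, then the others ramified modulo $N_2$, and so on. Complete the list to an infinite sequence $(t_j^M)$ with copies of $(1,1,1)$. The inertia of $t_j^M$ lies in $N_n/N_M$ as soon as $j>b_n$ and $M\geq n$. There are only finitely many homomorphisms from $\Gamma_v$ to a given finite group. By a diagonal argument, we may thus restrict to a sequence of values of $M$ along which each $\psi^M|_{\Gamma_v}$, for $v\in S$, and each $t_j^M$ is eventually constant modulo every $N_n$. The limits are local solutions and types $t_j$ with values in $E$, and the inertia of $t_j$ tends to $1$. For $v\in\Sigma$, the limit is conjugate to $\psi_v$ by compactness. Let $\gamma\in R$ factor through $E_n$. For large $M$ in our sequence,
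\[\ob_S(\gamma)+\sum_{j\leq b_n}\partial_{t_j}\gamma=\sum_v\alpha_\gamma(\psi^M|_{\Gamma_v})=0,\]
while $\partial_{t_j}\gamma=0$ for $j>b_n$. This gives $(*)$ again.

\paragraph*{Step 2: The induction, and the choice of two deeper levels.}
Call a solution $\varphi_n:\Gamma_k\to E_n$ \emph{proper} if $\Gamma_k\to E_n\times_\Delta\gal(K/k)$ is onto. Its field $L_n$ then satisfies $L_n\cap K=L$. Hence $\mu$ is also the group of roots of unity of $L_n$ of order dividing a power of $e$, and section \ref{allplaces} applies to the embedding problem $(\varphi_n,E\to E_n)$ as soon as it has local solutions. The types of this problem are exactly the original types with inertia in $N_n$. Its group $R$ is
\[R_n=\{\gamma:E\times E\to\mu\ \mid\ d\gamma\text{ factors through }E_n^3\}.\]
We write $R_n^m$ for the subgroup of those $\gamma\in R_n$ which factor through $E_m\times E_m$.

Assuming $(*)$, we will construct compatible proper solutions $\varphi_n$ such that $(\varphi_n,E\to E_n)$ satisfies $(*)$ for some $N$-conjugates of the given $\psi_v$, $v\in\Sigma$. We start with $\varphi_0=\varphi$. Suppose that $\varphi_n$ has been constructed. We thus have a set $S$, local solutions $\psi_v$ lifting $\varphi_n$ for $v\in S$, and types $t_j$ with inertia in $N_n$ tending to $1$, such that
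\begin{equation}\label{balance}
\ob_S+\sum_j\partial_{t_j}=0\quad\text{on }R_n.
\end{equation}

The subgroup $R_n$ has finite index in $R_{n+1}$, since it contains the kernel of the map $d$ from $R_{n+1}$ to the finite group of $3$-cochains on $E_{n+1}$. We may therefore choose $m\geq n+1$ such that
\begin{equation}\label{span}
R_{n+1}=R_n+R_{n+1}^m.
\end{equation}
Call a type with inertia in $N_n$ \emph{null} if its residue vanishes on $R_n$. For $M\geq m$, call a type of the finite problem $E_M\to E_n$ null if its residue vanishes on $R_n^M$. The null types of the $E_M$ form an inverse system of finite sets, whose limit is the set of null types of $E$. Hence we may choose $M\geq m$ such that
\begin{equation}\label{ML}
\text{every null type of }E_M\text{ is congruent modulo }N_m\text{ to a null type of }E.
\end{equation}

\paragraph*{Step 3: Construction of $\varphi_{n+1}$.}
We enlarge $S$ in two ways, both of which preserve \eqref{balance}. First, only finitely many $t_j$ have inertia outside $N_M$. We realize each of them by a local solution at a new good place, add this place to $S$ and remove the type from the sequence. Second, for each $\nu\in N_n/N_{n+1}$ we add a new good place, totally split in $L_nK$, with an unramified local solution sending Frobenius to a lift of $\nu$.

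All the $t_j$ now have inertia in $N_M$, so $\ob_S$ vanishes on $R_n^M$. Apply Proposition \ref{key} to the finite problem $E_M\to E_n$ and to the adelic solution given by the $\psi_v$ for $v\in S$ and by unramified local solutions elsewhere. We obtain a lift
\[\psi:\Gamma_k\to E_M\]
of $\varphi_n$ inducing the $\psi_v$ modulo $N_M$ for $v\in S$. By Lemma \ref{local}, \emph{the type of $\psi$ at every place outside $S$ is null}. Put $\varphi_{n+1}=\psi\bmod N_{n+1}$. The image of $\gal(\bar k/L_nK)$ under $\varphi_{n+1}$ meets every conjugacy class of the finite group $N_n/N_{n+1}$, hence is equal to it. Thus $\varphi_{n+1}$ is proper.

Let $S'$ be the union of $S$ and the places ramified in $\psi$. We define local solutions $\psi'_v:\Gamma_v\to E$ for $v\in S'$ as follows. If $v\in S$, we take an $N_n$-conjugate of $\psi_v$ which lifts $\psi|_{\Gamma_v}$. If $v\in S'\setminus S$, we use \eqref{ML} to find a null type $(\sigma,\tau,q_v)$ of $E$ congruent modulo $N_m$ to the type of $\psi$ at $v$, and we send $\sigma_v,\tau_v$ to $\sigma,\tau$. This is a homomorphism because $\tau^{q_v}$ depends only on $q_v$ modulo $e$. In both cases
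\begin{equation}\label{congr}
\psi'_v\equiv\psi|_{\Gamma_v}\pmod{N_m},
\end{equation}
so $\psi'_v$ lifts $\varphi_{n+1}$. Let $\ob'_{S'}:R_{n+1}\to\q/\z$ be the homomorphism attached to this family. We claim that
\[\ob'_{S'}+\sum_j\partial_{t_j}=0\quad\text{on }R_{n+1}.\]
By \eqref{span}, there are two cases to check.

Let $\gamma\in R_n$. We may use the same cochain $\eta_\gamma$ for $\varphi_n$ and $\varphi_{n+1}$. Conjugation by $N_n$ does not change the terms at $v\in S$, and the types at $v\in S'\setminus S$ are null. Lemma \ref{local}, applied at level $n$, gives $\ob'_{S'}(\gamma)=\ob_S(\gamma)$, and we conclude by \eqref{balance}.

Let $\gamma\in R_{n+1}^m$. Then all the $\partial_{t_j}\gamma$ vanish, and we may take $\eta_\gamma=\psi^*\gamma$. With this choice, the local cocycle at $v\in S'$ is zero by \eqref{congr}. At $v\notin S'$ it factors through the unramified quotient of $\Gamma_v$, so its class is zero. Hence $\ob'_{S'}(\gamma)=0$.

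The claim follows. Since the $t_j$ have inertia in $N_{n+1}$, the problem $(\varphi_{n+1},E\to E_{n+1})$ satisfies $(*)$.

\paragraph*{Step 4: Passage to the limit.}
The $\varphi_n$ are compatible and surjective, so they define a surjective solution $\Gamma_k\to E$. For $v\in\Sigma$, its restriction to $\Gamma_v$ is $N$-conjugate to $\psi_v$ modulo every $N_n$. By compactness of $N$, it is $N$-conjugate to $\psi_v$. This proves (b).
\end{proof}

\begin{rem}
The theorem fails without the hypothesis on the exponent. By Chebotarev's theorem, for every $M$ there is a character $\Gamma_\q\to\z/3^M$, ramified at a single prime, which is trivial at $3$ and is unramified at $2$ with Frobenius $1$. So (d) holds for $E=\z_3$ with these local conditions. But a character $\Gamma_\q\to\z_3$ unramified at $3$ is trivial.
\end{rem}

\section{Unconditional results}\label{uncond}
A central extension of a solvable group is solvable. Theorem \ref{demeio} therefore gives:

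\begin{cor}\label{solv}
The conditions of Theorem \ref{main} are equivalent for every embedding problem whose kernel is countably based, prosolvable and of finite exponent.
\end{cor}

When $E$ is a pro-$p$ group, the stabilizers occurring in the proof are supersolvable in the sense of \cite{HW}, so that \cite[Th\'eor\`eme B]{HW} can be used instead of Theorem \ref{demeio}. In general, condition $(*)$ also tells us where the obstruction lives.

\begin{cor}
Consider an embedding problem as in Corollary \ref{solv}, with kernel killed by $e$, and assume that it has a solution. Let $\Sigma$ be a finite set of places containing no finite place that divides $e$ or ramifies in $L$. Then any local solutions at the places of $\Sigma$ are induced by a surjective solution.
\end{cor}

\begin{proof}
Step 0 preserves the hypothesis on $\Sigma$. The localizations of the given solution satisfy $(*)$ by step 1. It suffices to see that changing the local solution at $v\in\Sigma$ changes $\ob_S$ by a tame homomorphism. For finite $v$ this is Lemma \ref{local}. Let $v$ be real. We may assume that $w$ is even, since otherwise all the $\alpha_\gamma$ vanish at $v$. Two local sections send complex conjugation to $\sigma$ and $\tau\sigma$ in $\Pi$, where $\tau\in N$ and $\sigma\tau\sigma^{-1}=\tau^{-1}$. In the extension of $\Pi$ defined by $\gamma-\eta_\gamma$, the two values of $\alpha_\gamma$ are given by the elements $\tilde\sigma^2$ and $(\tilde\tau\tilde\sigma)^2$ of $\mu_2$. Their quotient $\tilde\tau\tilde\sigma\tilde\tau\tilde\sigma^{-1}$ is the residue of $\gamma$ at the type $(\sigma,\tau,-1)$.
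\end{proof}

We finish by showing that the bounds in condition (d) cannot be omitted. In particular, the unramified Brauer groups of the finite levels do not account for the whole obstruction.

\begin{thm}\label{example}
Let $L=\q(\sqrt{-1},\sqrt3,\sqrt{17},\sqrt{89})$. There is an embedding problem $E\to\gal(L/\q)$, with $E$ countably based, nilpotent of class $2$ and of exponent $4$, which has local solutions at all places and a solution in every finite quotient, but which has no solution.
\end{thm}

\begin{proof}
For $n\geq4$, consider the following equations in $\br\q$, where $a_0=17$, $a_n=89$ and the unknowns are $a_1,\dots,a_{n-1}\in\q^*/\q^{*2}$:
\begin{equation}\label{system}
\begin{gathered}
(-1,a_j)=0\ \text{ for all }j,\qquad (a_j,a_l)=0\ \text{ for }|j-l|\geq2,\\
\sum_{j=0}^{n-1}(a_j,a_{j+1})=(3,a_0a_n).
\end{gathered}
\end{equation}
Note that $17\equiv89\equiv1\pmod 8$, that $89$ is a square modulo $17$, and that $(3,17\cdot89)$ is ramified exactly at $17$ and $89$. The system has a solution. Indeed, by Dirichlet's theorem and quadratic reciprocity, we can take for $a_1,\dots,a_{n-1}$ new distinct primes congruent to $1$ modulo $8$ such that $a_j$ is a non-square modulo $a_l$ exactly when $|j-l|=1$. Then $(a_j,a_{j+1})$ is ramified exactly at $a_j$ and $a_{j+1}$, and \eqref{system} follows.\\

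We assemble these systems into one embedding problem. Let $X_n$ be the $\F_2$-vector space with basis $y,z,x_0,\dots,x_n$. The character group of $\gal(L/\q)$ embeds into it by sending $-1,3,17,89$ to $y,z,x_0,x_n$. Let $Y_n\subset\mathrm{Sym}^2X_n=H^2(X_n^\vee,\F_2)$ be spanned by
\[yx_j,\qquad x_jx_l\ \ (|j-l|\geq2),\qquad z(x_0+x_n)+\sum_{j=0}^{n-1}x_jx_{j+1}.\]
Put $n'=3n-4$ and let $f:\{0,\dots,n'\}\to\{0,\dots,n\}$ be the zigzag whose successive values are
\[0,1,\dots,n-1,n-2,\dots,1,2,\dots,n.\]
Embed $X_n$ into $X_{n'}$ by fixing $y$ and $z$ and sending $x_l$ to $\sum_{f(j)=l}x_j$. This sends $x_0$ to $x_0$ and $x_n$ to $x_{n'}$. It also sends $Y_n$ into $Y_{n'}$, because $f$ takes consecutive integers to consecutive integers. Starting from $n=4$, let $X$ and $Y$ be the unions of the $X_n$ and of the $Y_n$ for $n=4,8,20,\dots$ Choose a basis of $Y$ containing a basis of each $Y_n$, and represent each basis element by a bilinear cocycle on $X_n^\vee$, for the least $n$ such that it lies in $Y_n$. This defines a central extension $E$ of $X^\vee$ by $Y^\vee$, which is the inverse limit of the corresponding extensions of $X_n^\vee$ by $Y_n^\vee$.

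By Kummer theory, a lift $\Gamma_\q\to X_n^\vee$ of the map to $\gal(L/\q)$ is a family $(a_j)$ with $a_0=17$ and $a_n=89$. It lifts to the extension by $Y_n^\vee$ exactly when \eqref{system} holds. Thus all finite quotients of our problem are solvable. Local solutions with values in $E$ exist at every place, since they form an inverse limit of non-empty finite sets.\\

Consider now any solution of \eqref{system} and a place $v$. The matrix of Hilbert symbols $(a_j,a_l)_v\in\F_2$ is alternating, since $(a_j,a_j)=(-1,a_j)$. Its rank is at most $\dim\q_v^*/\q_v^{*2}\leq3$, hence at most $2$. Call the edge $\{j,j+1\}$ \emph{active at $v$} if $(a_j,a_{j+1})_v\neq0$. Two disjoint active edges would give a $4\times4$ submatrix with non-zero Pfaffian. So at most two edges are active, and if there are two they share a vertex.

By the last equation in \eqref{system}, the number of active edges is odd exactly for $v=17$ and $v=89$. At $17$, the two classes on the active edge generate $\q_{17}^*/\q_{17}^{*2}$, so one of them pairs non-trivially with $a_0$. The active edge is therefore $\{0,1\}$. In the same way, the active edge at $89$ is $\{n-1,n\}$. By Hilbert reciprocity, each edge is active at an even number of places. It follows by induction on $j$ that, for $1\leq j\leq n-1$, there is an odd number of places whose active edges are $\{j-1,j\}$ and $\{j,j+1\}$.

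Suppose finally that the embedding problem has a solution. It gives compatible solutions of \eqref{system} for $n=4,8,20,\dots$ Let $A$ be the class $(a_1,a_2)$ of the solution for $n=4$. A vertex $l$ with $2\leq l\leq n-2$ has three preimages under $f$, all between $2$ and $n'-2$, and none is a turning point. After $i$ steps, we thus find $3^i$ vertices $j$ for which the composite zigzag maps $\{j-1,j,j+1\}$ bijectively onto $\{1,2,3\}$. For each of them, take a place whose active edges are the two edges at $j$. Exactly one of these edges lies above $\{1,2\}$, so $A$ is ramified at this place by bilinearity. Hence $A$ is ramified at no fewer than $3^i$ places for every $i$, which is absurd.
\end{proof}

\end{document}
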